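\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tr}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title{Analytic expanding circle maps with prescribed spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all possible spectra of transfer operators of analytic expanding
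circle maps. A finite or infinite sequence $(\lambda_j)$ of non-zero complex
numbers is the complete list of subleading eigenvalues of such an operator if
and only if it lies in the open unit disk, is invariant under complex
conjugation, decays at least exponentially, and satisfies
$1+\sum_j\lambda_j^n>0$ for all $n\geq1$. Every such sequence occurs in every
sufficiently large degree, with either orientation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The rates at which correlations decay under an expanding map are the
eigenvalues of its transfer operator. This paper is concerned with the inverse
problem of deciding which collections of rates can occur.

Let $\T=\{z\in\C:|z|=1\}$ and let $\tau:\T\to\T$ be an analytic expanding
circle map, that is, an analytic map with $|\tau'|>1$. If $\tau$ has degree
$d$ and local inverse branches $\phi_k$, its transfer operator
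is\footnote{The sign only matters for orientation reversing maps, where it
makes the leading eigenvalue equal to $1$. We follow the convention of
\cite{BN}.}
\begin{equation}\label{eq:L}
 \tr f=\operatorname{sgn}(d)\sum_{k=1}^{|d|}\phi_k'\cdot(f\circ\phi_k)\,.
\end{equation}
It is compact on the space $H^\infty(A)$ of bounded holomorphic functions on a
suitable annulus $A\supset\T$, and its non-zero eigenvalues do not depend on
the annulus (see \cite{BJ,BN,Ruelle,SBJ}). One of them is the simple
eigenvalue $1$. We list the others by non-increasing modulus, repeated
according to algebraic multiplicity, and call this list the \emph{subleading
spectrum} of $\tau$. It may be empty, finite or infinite.

For $z\mapsto z^d$ the list is empty. Keller and Rugh \cite{KR} found an
analytic map with a subleading eigenvalue outside the essential spectral
radius on $C^1$. Slipantschuk, Bandtlow and Just \cite{SBJ} showed that for
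every $\lambda$ with $0<|\lambda|<1$ the sequence
\begin{equation}\label{eq:SBJ}
 \lambda,\ \overline\lambda,\ \lambda^2,\ \overline\lambda{}^2,\
 \lambda^3,\ \overline\lambda{}^3,\ \ldots
\end{equation}
is the subleading spectrum of an explicit map of degree two. They later proved
that expanding Blaschke products of higher degree produce no further spectra
\cite{BJS}. Bandtlow and Naud \cite{BN} treated the reciprocals of Blaschke
products, whose spectra also consist of geometric progressions, and obtained
lower bounds for the eigenvalues of a dense set of maps. More recently,
J\'ez\'equel \cite{Jez26} proved that the eigenvalues of a generic smooth
expanding map are simple, and that simple real subleading eigenvalues exist.
For $C^\infty$ hyperbolic systems with a freely chosen weight, he had earlier
realised a large class of entire functions as dynamical determinants
\cite{Jez20}.

In \eqref{eq:L} the weight is dictated by the map, and analyticity rules out
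local modifications. One might therefore expect the spectrum to be subject to
hidden relations, such as the multiplicative ones in \eqref{eq:SBJ}. Our main
result says that there are none.

\begin{theorem}\label{thm:main}
Let $\Lambda=(\lambda_j)_{j\geq1}$ be an empty, finite or infinite sequence of
non-zero complex numbers of non-increasing modulus. Then $\Lambda$ is the
subleading spectrum of an analytic expanding circle map if and only if
\begin{enumerate}[(i)]
\item $|\lambda_j|<1$ for all $j$;
\item $\Lambda$ is invariant under complex conjugation, counting
      multiplicities;
\item there are $c_1,c_2>0$ such that $|\lambda_j|\leq c_1e^{-c_2j}$ for all
      $j$;
\item $1+\sum_j\lambda_j^n>0$ for all $n\geq1$.
\end{enumerate}
Moreover, if these conditions hold, then there is $N_0$ such that $\Lambda$ is
realised in every degree $d$ with $|d|\geq N_0$.
\end{theorem}

The necessity of the conditions is well known, and what is new is their
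sufficiency. The sequence \eqref{eq:SBJ} is the special case in which the sum
in (iv) equals $(1-|\lambda|^{2n})/|1-\lambda^n|^2$. Unlike those of
\cite{SBJ}, our maps are not given in closed form and their degree depends on
$\Lambda$. The latter is unavoidable, as Proposition~\ref{prop:degree} shows.
The theorem and its proof have the following consequences.

\begin{cor}\label{cor:main}
Among analytic expanding circle maps the following occur.
\begin{enumerate}[(a)]
\item For every non-zero $\mu\in(-1,1)$ there is a map with
 $\sigma(\tr)=\{0,1,\mu\}$ for which $\mu$ is simple.
\item Every non-increasing sequence in $(0,1)$ satisfying (iii) is a
 subleading spectrum, however fast it decays.
\item Every sequence satisfying (i)--(iii) becomes a subleading spectrum after
 inserting finitely many copies of any given $\mu\in(0,1)$.
\item For every $\mu\in(0,1)$ and $n\in\N$ there is a map with
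 $\sigma(\tr)=\{0,1,\mu\}$ for which $\mu$ has a single Jordan block, of size
 $n$.
\end{enumerate}
\end{cor}

Theorem~\ref{thm:main} is a counterpart for circle maps of the description of
the non-zero spectra of primitive matrices by Boyle and Handelman \cite{BH}.
We shall use the following case of their result, for which Laffey
\cite{Laffey} has given a constructive proof.

\begin{theorem}[Boyle and Handelman]\label{thm:BH}
Let $\mu_1,\ldots,\mu_J$ be a conjugation invariant list with $0<|\mu_j|<1$
and $1+\sum_j\mu_j^n>0$ for all $n\geq1$. Then $1,\mu_1,\ldots,\mu_J$ are the
non-zero eigenvalues, with multiplicities, of a primitive nonnegative matrix.
\end{theorem}

Let us indicate how the maps are found. We define $y=\tau(x)$ implicitly by an
equation $x^N=H(x,y)$. For large $N$ the transfer operator resembles the
integral operator with the positive kernel $y\,\partial_y\log H$, and
Theorem~\ref{thm:BH} provides such kernels with given eigenvalues. By itself
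this only approximates finitely many eigenvalues. The difficulty is to correct
all of them at once, including removing infinitely many unwanted ones.

To do so we arrange that the complex curve $x^N=H(x,y)$ contains part of the
graph of a holomorphic contraction $\psi$ with multiplier $q$. As for the
Blaschke products in \cite{BJS,SBJ}, this contributes a diagonal matrix with
entries $q^m$ to the transfer operator. The rest of the operator decays
faster, so that the Fredholm determinant is determined by its values at the
points $q^{-m}$. These values can be changed at will by perturbations of rank
one.\footnote{That a rank one perturbation can remove all non-zero eigenvalues
of a compact selfadjoint operator is known. Baranov and Yakubovich \cite{BY}
characterise the operators for which it can.} If $\psi$ has a suitably placed
critical point, then they depend on the perturbation through an isomorphism of
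Banach spaces in which the errors due to finite $N$ are small. A fixed point
argument then removes the errors.

In Section~\ref{sec:prelim} we recall why (i)--(iv) are necessary and
introduce coordinates for determinants. Section~\ref{sec:faber} describes the
contraction $\psi$ and a basis adapted to it, and in Section~\ref{sec:kernel}
we solve the inverse problem for integral operators. The circle maps are
constructed in Section~\ref{sec:maps}, which ends with the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:conseq} contains the proof of
Corollary~\ref{cor:main} and a lower bound for the degree.

\section{Transfer operators and determinants}\label{sec:prelim}

We write $\D_r$ for the open disk of radius $r$ about $0$, $\D=\D_1$, and
$\nu$ for normalised Lebesgue measure on $\T$. A Laurent series is called
\emph{real} if its coefficients are real. The letter $C$ denotes constants
which may change from line to line.

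Multiplication by the variable conjugates $\tr$ to the operator
\[
 (\cP f)(y)=\sum_{\tau(x)=y}\frac{f(x)}{|\tau'(x)|}\,,
\]
which preserves $\int f\,d\nu$, and we shall work with $\cP$. The annulus $A$
can be taken arbitrarily thin and such that $\cP$ is compact on $H^\infty(A)$,
with every $\cP f$ holomorphic in a neighbourhood of the closure of $A$ (see
\cite[Section~2]{SBJ}). If $\tau$ preserves orientation, then
\begin{equation}\label{eq:push}
 \cP\,\partial U=\partial\,\tau_*U\,,\quad\text{where}\quad
 (\partial U)(x)=xU'(x)\,,\quad (\tau_*U)(y)=\sum_{\tau(x)=y}U(x)\,.
\end{equation}

\begin{lem}\label{lem:nec}
The subleading spectrum of an analytic expanding circle map satisfies
(i)--(iv).
\end{lem}

\begin{proof}
Properties (i) and (iii) go back to Ruelle, see \cite[Section~1]{BN}, and (ii)
holds because $\cP$ preserves real-valued functions. The trace formula (see
\cite{Ruelle}, or evaluate the contour integral in \cite[Section~2]{BN} by
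residues) reads
\begin{equation}\label{eq:trace}
 t_n:=1+\sum_j\lambda_j^n=\sum_{\tau^n(x)=x}\frac1{|(\tau^n)'(x)-1|}\,.
\end{equation}
Since $\tau^n$ has a fixed point, (iv) follows.
\end{proof}

The following standard fact will allow us to replace $\cP$ by a matrix.

\begin{lem}\label{lem:intertwine}
Let $T_1,T_2$ be compact operators on Banach spaces, and suppose that
$ST_1=T_2S$ for a bounded injective operator $S$ with dense range. Then $T_1$
and $T_2$ have the same non-zero eigenvalues, with the same Jordan structure.
\end{lem}

\begin{proof}
The Riesz projections at any $\mu\neq0$ satisfy $S\Pi_1=\Pi_2S$. Hence $S$
maps the range of $\Pi_1$ injectively onto a dense subspace of the range of
$\Pi_2$, which is finite-dimensional.
\end{proof}

Let $0<\theta<q<1$. We denote by $X$ and $Y$ the Banach spaces of sequences
indexed by $\N=\{1,2,\ldots\}$, and by $\cV$ the Banach space of matrices,
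with norms
\begin{gather*}
 \|u\|_X=\sum_m\theta^{-m}|u_m|\,,\qquad
 \|u\|_Y=\sum_m\theta^{-m}\sqrt m\,|u_m|\,,\\
 \|V\|_{\cV}=\sum_m\theta^{-m}\sup_k\sqrt k\,|V_{mk}|\,.
\end{gather*}
Matrices act on the Hilbert space $\cH\supset X$ of sequences with
$\sum_m\theta^{-2m}|u_m|^2<\infty$. The columns of $V\in\cV$ are bounded in
$\cH$ by $\|V\|_\cV$ and the $k$-th coordinate functional has norm $\theta^k$,
so $\cV$ embeds continuously in the trace class. Put
$D=\operatorname{diag}(q,q^2,q^3,\ldots)$ and define
$R(V)=(R_m(V))_{m\in\N}$ by
\[
 R_m(V)=-q^m\,\frac{\det(1-q^{-m}(D+V))}{\prod_{j\neq m}(1-q^{j-m})}\,.
\]

\begin{lem}\label{lem:det}
The map $R$ has the following properties.
\begin{enumerate}[(a)]
\item It maps $\cV$ to $Y$ and is Lipschitz on bounded sets. On bounded sets,
 each $R_m$ is also continuous with respect to entrywise convergence.
\item If $R(V)=R(V')$, then $\det(1-z(D+V))=\det(1-z(D+V'))$ for all $z$.
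\item If $V\in\cV$ has entries $V_{mk}=u_m\ell_k$, then $R_m(V)=u_m\ell_m$.
\end{enumerate}
\end{lem}

\begin{proof}
For finite $I\subset\N$ let $V_I$ be the corresponding principal submatrix.
Expanding the determinant of $1-z(1-zD)^{-1}V$ in principal minors gives
\begin{equation}\label{eq:minors}
 \frac{\det(1-z(D+V))}{\det(1-zD)}
 =\sum_I\frac{\det V_I}{\prod_{j\in I}(q^j-z^{-1})}\,,
\end{equation}
and therefore
\begin{equation}\label{eq:Rm}
 R_m(V)=\sum_{I\ni m}\frac{\det V_I}{\prod_{j\in I\setminus\{m\}}(q^j-q^m)}\,.
\end{equation}
This proves (c). With $v_j=\sup_k\sqrt k\,|V_{jk}|\leq\theta^j\|V\|_\cV$,
Hadamard's inequality yields
\[
 |\det V_I|\leq|I|^{|I|/2}\prod_{j\in I}\frac{v_j}{\sqrt j}\,.
\]
As $|q^j-q^m|\geq(1-q)q^j$ for $j\neq m$ and
$\sum_jv_jq^{-j}\leq\|V\|_\cV$, we obtain
\[
 |R_m(V)|\leq\frac{v_m}{\sqrt m}\sum_{n\geq0}\frac{(n+1)^{(n+1)/2}}{n!}
 \left(\frac{\|V\|_\cV}{1-q}\right)^n.
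\]
Thus $R:\cV\to Y$ is bounded on bounded sets. Each $R_m$ is holomorphic, so
Cauchy's estimate on complex lines gives the Lipschitz property. The
continuity statement follows by dominated convergence in \eqref{eq:Rm}.

On the circles $|z|=q^{-n-1/2}$ we have $|q^j-z^{-1}|\geq(1-\sqrt q)q^j$ for
all $j$, so \eqref{eq:minors} is bounded there, uniformly in $n\in\N$. If
$R(V)=R(V')$, the difference of the functions \eqref{eq:minors} for $V$ and
$V'$ has no poles. It is then a bounded entire function vanishing at $0$, and
(b) follows.
\end{proof}

\section{A basis of Faber polynomials}\label{sec:faber}

Fix $q\in(0,1)$. We need a contraction of the unit disk with multiplier $q$
whose linearising function has a critical point inside the disk. The
polynomial $h_1(t)=2t-t^2$ is injective on $\overline\D$, and
\[
 \frac{d}{d\alpha}\arg h_1(e^{i\alpha})
 =\frac{6(1-\cos\alpha)}{|2-e^{i\alpha}|^2}\,.
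\]
Hence every ray from $0$ meets $h_1(\T)$ exactly once, and
$q\,h_1(\overline\D)\subset h_1(\D)$. By compactness there is $c\in(9/10,1)$
with $q\,h_1(\overline\D_{1/c})\subset h_1(\D)$. The real function
\[
 \psi_*(x)=c\,h_1^{-1}\bigl(q\,h_1(x/c)\bigr)=qx+O(x^2)
\]
is holomorphic near $\overline\D$, where it satisfies $|\psi_*|<c$ and
vanishes only at $0$.

Fix $\rho\in(c,1)$, and let $\cN$ be a small open ball about $\psi_*$ in the
affine space of real $\psi\in H^\infty(\D_\rho)$ with $\psi(x)=qx+O(x^2)$. By
the Schwarz lemma, $C^{-1}|x|\leq|\psi(x)|\leq(c/\rho)|x|$ for $\psi\in\cN$.
The Koenigs limit of the iterates,
\[
 \lim_{n\to\infty}q^{-n}\psi^{\circ n}(x)
 =x\prod_{n\geq0}\frac{\psi^{\circ(n+1)}(x)}{q\,\psi^{\circ n}(x)}\,,
\]
therefore exists uniformly in $x\in\D_\rho$ and $\psi\in\cN$, depends
continuously on $\psi$, and vanishes only at $0$. For $\psi_*$ it is a
multiple of $h_1(x/c)$. If $\cN$ is small, it thus has a unique critical point
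$c_\psi$ near $c$, which is real and lies in $(1/2,(c+\rho)/2)$. Let
$h=h_\psi$ be the multiple of the Koenigs limit with $h(c_\psi)=1$, and let
$\chi=\chi_\psi$ be its local inverse at $0$.

After shrinking $\cN$, the function $\chi$ is univalent on $\D_{1/2}$, where
\begin{equation}\label{eq:chi}
 \psi(\chi(w))=\chi(qw)\,,\qquad
 \tfrac13|w|\leq|\chi(w)|\leq\tfrac23|w|\,,
\end{equation}
and there is $\delta>0$ such that
\begin{equation}\label{eq:saddle}
 |h(c_\psi e^{i\alpha})|\geq e^{\delta\alpha^2}
 \qquad(|\alpha|\leq\pi,\ \psi\in\cN)\,.
\end{equation}
Indeed, for $\psi_*$ we have $\chi(w)=cw/(1+\sqrt{1-w})$ and
$|h(ce^{i\alpha})|^2=5-4\cos\alpha$. Inequality \eqref{eq:saddle} persists
because the logarithm of its left side vanishes to second order at $\alpha=0$
and depends continuously on $\psi$ in the $C^2$ norm.

We now fix $\theta\in(0,q/4)$ so small that
\begin{equation}\label{eq:theta}
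 |\psi(x)|\geq4\theta\qquad(c\leq|x|<\rho,\ \psi\in\cN)\,.
\end{equation}
We also fix a Taylor polynomial $\psi_0$ of $\psi_*$ which belongs to $\cN$
and satisfies $|\psi_0|<c$ on $\overline\D$. All these choices depend only on
$q$.

For $k\in\N$ let $F_k=F_k^\psi$ be the principal part of $h^{-k}$ at $0$. It
is a real polynomial of exact degree $k$ in $1/x$, the $k$-th Faber polynomial
of $h$.

\begin{lem}\label{lem:faber}
The following hold, with $C$ independent of $k\in\N$ and $\psi\in\cN$.
\begin{enumerate}[(a)]
\item The function $F_k(\chi(w))-w^{-k}$ is holomorphic and bounded by $C$ on
 $\D_{1/2}$. For $0<t<1/2$ we have $|F_k|\leq Ct^{-k}$ outside $\chi(\D_t)$.
\item We have $\sqrt k\,|F_k(x)|\leq C$ for $|x|\geq\rho$, and
 \[
  \sup_k\sup_{|x|\geq\rho}\sqrt k\,|F_k^\psi(x)-F_k^{\psi_0}(x)|\to0
  \quad\text{as }\psi\to\psi_0\,.
 \]
\item As $k\to\infty$, the functions $\sqrt k\,F_k^{\psi_0}$ converge
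 uniformly on $|x|\geq\rho$ to a positive multiple of $1/(x-c_{\psi_0})$.
\end{enumerate}
\end{lem}

\begin{proof}
The integral
\[
 \frac1{2\pi i}\int_{|\zeta|=c_\psi}\frac{h(\zeta)^{-k}}{x-\zeta}\,d\zeta
\]
equals $F_k(x)$ for $|x|>c_\psi$ and $F_k(x)-h(x)^{-k}$ for $|x|<c_\psi$.
Since $|h|\geq1$ on the contour, the first part of (a) follows. The second is
the maximum principle in the exterior of $\chi(\D_t)$.

For $|x|\geq\rho$ substitute $\zeta=c_\psi e^{i\alpha/\sqrt k}$ to obtain
\[
 \sqrt k\,F_k(x)=\frac1{2\pi}\int_{-\pi\sqrt k}^{\pi\sqrt k}
 h(\zeta)^{-k}\frac{\zeta}{x-\zeta}\,d\alpha\,.
\]
By \eqref{eq:saddle} the integrand is bounded by $Ce^{-\delta\alpha^2}$. If
$k\to\infty$ and $\psi\to\psi_0$, at any relative speed, it tends uniformly in
$x$ to
\[
 \exp\bigl(\tfrac12h_{\psi_0}''(c_{\psi_0})\,c_{\psi_0}^2\alpha^2\bigr)
 \frac{c_{\psi_0}}{x-c_{\psi_0}}\,.
\]
Dominated convergence gives (c). As each single $F_k$ depends continuously on
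$\psi$, it also gives (b).
\end{proof}

For $u\in X$ we write $F[u]=\sum_ku_kF_k$. By (a), this series converges
uniformly outside $\chi(\D_\theta)$, where $|F[u]|\leq C\|u\|_X$, and
\begin{equation}\label{eq:series}
 F[u](\chi(w))-\sum_ku_kw^{-k}\quad
 \text{is holomorphic and bounded by $C\|u\|_X$ on $\D_{1/2}$.}
\end{equation}

Our maps will commute with $x\mapsto1/x$, so we separate even and odd
functions. For $s\in\{+,-\}$ let $\cE^s_M$ be the span of $x^n+sx^{-n}$ with
$1\leq n\leq M$, and let $\cE^s=\bigcup_M\cE_M^s$. Put
\[
 F_k^s(x)=F_k(x)-sF_k(1/x)\,,\qquad f_k^s=\partial F_k^s\,.
\]
Then $f_1^s,\ldots,f_M^s$ is a basis of $\cE^s_M$. A \emph{kernel} $K$ on
$\T^2$ acts on functions by $f\mapsto\int K(x,\cdot)f(x)\,d\nu(x)$. Let $\cD$
be the operator with kernel
\[
 K_\cD(x,y)=2\,\Re\sum_{m\geq1}\psi_0(x)^my^{-m}\,.
\]

\begin{lem}\label{lem:D}
Let $\psi=\psi_0$. Then $\cD f_k^s=q^kf_k^s$. The functions $\sqrt k\,f_k^s$
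converge uniformly on $\T$ to a real function $f_\infty^s$ with
$\cD f^s_\infty=0$, whose $n$-th Fourier coefficient is non-zero for every
$n\neq0$.
\end{lem}

\begin{proof}
For $m\geq1$ the coefficient of $y^{-m}$ in $\cD f_k^s$ is
\[
 \int f_k^s\,\psi_0^m\,d\nu
 =\operatorname*{Res}_{x=0}\,\psi_0(x)^m\,d\bigl(h(x)^{-k}\bigr)
 =q^k\operatorname*{Res}_{y=0}\,y^m\,d\bigl(h(y)^{-k}\bigr)\,,
\]
where we substituted $y=\psi_0(x)$ and used $h\circ\psi_0=qh$. This is $q^k$
times the coefficient of $y^{-m}$ in $f_k^s$. Both functions have mean zero
and parity $s$, so the first assertion follows. The others follow from it and
Lemma~\ref{lem:faber}(c).
\end{proof}

\section{Positive kernels with prescribed spectra}\label{sec:kernel}

From now on $\Lambda$ satisfies (i)--(iv). We order it so that conjugate pairs
are adjacent and, if it is finite, continue it by zeros. An index $J$ which
does not separate a pair will be called a \emph{cut}. By (i) and (iii) we can
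fix $q\in(0,1)$ such that
\begin{equation}\label{eq:q}
 |\lambda_j|\leq q^{4j}\quad\text{and}\quad\lambda_j\neq q^m
 \qquad(j,m\in\N)\,.
\end{equation}
We shall place all of $\Lambda$ on the even functions, and so aim for the
determinants
\[
 Z^+(z)=\prod_j(1-z\lambda_j)\,,\qquad Z^-(z)=1\,.
\]

A kernel is called \emph{admissible} if it is a finite sum of products
$p(x)f(y)$, where in each product $p$ and $f$ are real and belong to the same
space $\cE^s$. Such kernels are real-valued on $\T^2$. The first lemma
realises long initial segments of $\Lambda$ with a uniform margin of
positivity.

\begin{lem}\label{lem:head}
There is $\eps>0$ with the following property. For every sufficiently large
$M$ there are a cut $J\geq M/2$ and an admissible kernel $K_Q$, of degree at
most $M$ in each variable, such that $1+K_Q\geq\eps$, and such that the
associated operator $Q$ vanishes on odd functions and satisfies
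$\det(1-zQ)=\prod_{j\leq J}(1-z\lambda_j)$.
\end{lem}

\begin{proof}
Choose $t_0>1$ with $t_0|\lambda_1|<1$, and $n_0$ with
$\sum_j|t_0\lambda_j|^n<1$ for $n\geq n_0$. The finitely many inequalities
(iv) with $n<n_0$ are stable under small perturbations. Hence there is
$t\in(1,t_0)$ such that, for every large cut $J_0$, the non-zero terms of
$t\lambda_1,\ldots,t\lambda_{J_0}$ satisfy the hypotheses of
Theorem~\ref{thm:BH}. Put $\eps=(1-1/t)/4$ and fix such a cut with
$\sum_{j>J_0}|\lambda_j|\leq\eps/4$.

Let $B$ be the matrix provided by Theorem~\ref{thm:BH}. After a diagonal
conjugation we have $B\mathbf 1=\mathbf 1$, and $\pi B=\pi$ for a positive
probability row vector $\pi$. The matrix
$B'=t^{-1}B+(1-t^{-1})\mathbf 1\pi$ satisfies
\[
 B'_{ij}\geq4\eps\pi_j\,,\qquad
 \det(1-zB')=(1-z)\prod_{j\leq J_0}(1-z\lambda_j)\,.
\]
Partition $\T$ into conjugation invariant sets of measures $\pi_i$, and let
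$\varphi_i$ be the Fej\'er means of degree $L$ of their indicator functions.
These are nonnegative and even, with $\sum_i\varphi_i=1$ and
$\int\varphi_i\,d\nu=\pi_i$. The matrix
$\Gamma_{ij}=\pi_i^{-1}\int\varphi_i\varphi_j\,d\nu$ fixes $\mathbf 1$ and
$\pi$, and tends to the identity as $L\to\infty$. Fix $L$ so large that
$B''=\Gamma^{-1}B'$ exists and has $B''_{ij}\geq2\eps\pi_j$. Then
\[
 K'(x,y)=\sum_{i,j}\varphi_i(x)B''_{ij}\,\varphi_j(y)/\pi_j\geq2\eps
\]
has mean one in each variable, and it maps $\varphi_i/\pi_i$ to
$\sum_jB'_{ij}\varphi_j/\pi_j$. So $K'-1$ is admissible and its operator has
determinant $\prod_{j\leq J_0}(1-z\lambda_j)$.

Given $M\geq2L+2$, choose a cut $J\in\{J_0+M-L-1,\,J_0+M-L\}$. On the span of
the orthonormal functions $(x^n+x^{-n})/\sqrt2$ with $L<n\leq L+J-J_0$,
consider the block diagonal operator with eigenvalues
$\lambda_{J_0+1},\ldots,\lambda_J$, a conjugate pair $a\pm ib$ being
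represented by $\left(\begin{smallmatrix}a&-b\\b&a\end{smallmatrix}\right)$.
Its kernel $K''$ is admissible and
$|K''|\leq4\sum_{j>J_0}|\lambda_j|\leq\eps$. Take $K_Q=K'-1+K''$.
\end{proof}

In the rest of this section $\psi=\psi_0$. Given an admissible kernel $K_0$,
functions $p^\pm\in\cE^\pm$ and $u\in X$, we define matrices $V^\pm[u]$ by
\begin{equation}\label{eq:Vu}
 V^s[u]_{mk}=(K_0)^s_{mk}+u_m\int p^sf_k^s\,d\nu\,,
\end{equation}
where $K_0$ maps $f_k^s$ to $\sum_m(K_0)^s_{mk}f_m^s$. The first term has
finitely many non-zero rows, and $V^s[u]\in\cV$ since $\sqrt k\,f_k^s$ is
bounded.

\begin{prop}\label{prop:model}
There are an admissible kernel $K_0$, real $p^\pm\in\cE^\pm$ and real
$u_*^\pm\in X$ such that the following hold.
\begin{enumerate}[(a)]
\item The kernel
 \[
  K_*(x,y)=1+K_\cD(x,y)+K_0(x,y)+\sum_{s=\pm}p^s(x)\sum_mu^s_{*,m}f_m^s(y)
 \]
 is strictly positive on $\T^2$.
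\item For $s=\pm$ we have $\det(1-z(D+V^s[u_*^s]))=Z^s(z)$.
\item For $s=\pm$ the map $\cM^s:u\mapsto R(V^s[u])$ is a linear isomorphism
 from $X$ onto $Y$. On bounded sets, its inverse is also continuous with
 respect to coordinatewise convergence.
\end{enumerate}
\end{prop}

\begin{proof}
Take $M$ large and $J$, $Q$ as in Lemma~\ref{lem:head}. We treat each parity
separately and drop $s$ from the notation, reading every $\lambda_j$ as $0$
when $s=-$. A sequence $u\in X$ represents the function $\sum_mu_mf_m$.
Determinants refer to matrices in the basis $(f_m)$, in which $\cD$ becomes
$D$.

\emph{Step 1: making eigenspaces one-dimensional.}
Let $\Pi_M$ be the Fourier projection onto $\cE_M$ and let
$\cF=\cE_M\oplus\C f_\infty$. By Lemma~\ref{lem:D}, the operator
$Q+(1-\Pi_M)\cD$ agrees with $Q$ on $\cE_M$ and annihilates
$(1-\Pi_M)f_\infty$. Choose a real Jordan basis for its restriction to $\cF$,
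consisting of a basis of $\cE_M$ followed by this last vector, in which blocks
with equal eigenvalues are adjacent. Join adjacent blocks with equal
eigenvalues by inserting a small non-zero superdiagonal entry, or a small
multiple of the $2\times2$ identity for non-real eigenvalues. The inserted
entries define a map $\Delta:\cF\to\cE_M$. Since $\Pi_{M+1}:\cF\to\cE_{M+1}$
is an isomorphism, $\Delta$ is given by an admissible kernel $K_\Delta$ with
range in $\cE_M$, and we may assume $|K_\Delta|\leq1/M$. The operator
\[
 P=Q+(1-\Pi_M)\cD+\Delta
\]
has only finitely many eigenvectors in $\cF$, up to scalars. Its
characteristic polynomial on $\cE_M$ is that of $Q$, and $P-\cD$ has range in
$\cE_M$. Hence
\begin{equation}\label{eq:detP}
 \det(1-zP)=\prod_{j\leq J}(1-z\lambda_j)\prod_{m>M}(1-zq^m)\,.
\end{equation}
By \eqref{eq:q}, for each $m>M$ the eigenvalue $q^m$ is simple, with a real
eigenvector $e_m\in\cE_M\oplus\C f_m$ of supremum norm one on $\T$. Write
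$e_m=\alpha_m\sqrt m\,f_m+e_m'$ with $e'_m\in\cE_M$. Since
$\sqrt m\,f_m\to f_\infty\notin\cE_M$, both $\alpha_m$ and $e_m'$ remain
bounded. It follows that $\|e_m\|_X=O(\sqrt m\,\theta^{-m})$, that $(e_m)$ is
relatively compact in $C(\T)$, and that its limit points are unit vectors in
$\cF\cap\ker P$.

\emph{Step 2: choice of $p$.}
Let $\omega_n$ be independent random variables, uniformly distributed on
$[-1,1]$, and put
\[
 p(x)=\sum_{n\geq1}\omega_nn^{-2}(x^n+sx^{-n})\,,\qquad
 \ell(f)=\int pf\,d\nu\,.
\]
As $e_m\in\cE_m$ has norm one, one of its Fourier coefficients has modulus at
least $1/(2m)$. So some $\omega_n$ appears in $\ell(e_m)$ with a coefficient
of modulus at least $m^{-3}$, and the probability that
$|\ell(e_m)|\leq m^{-5}$ is at most $m^{-2}$. With positive probability,
therefore, $|\ell(e_m)|>m^{-5}$ for all $m>M$. Almost surely $\ell$ vanishes
on no eigenvector of $P$ in $\cF$. Fix an outcome with both properties. By the
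end of Step~1 we then have $\inf_m|\ell(e_m)|>0$. We can thus replace $p$ by a
long partial sum, and obtain a real $p\in\cE$ such that $|p|\leq4$ on $\T$ and
\begin{equation}\label{eq:ell}
 |\ell(e_m)|\geq\tfrac12m^{-5}\quad(m>M)\,,\qquad
 \ell(e)\neq0\ \text{ for all eigenvectors $e\in\cF$ of $P$.}
\end{equation}

\emph{Step 3: replacing the tail of the spectrum.}
Consider the meromorphic function
\[
 \Theta(z)=\frac{\prod_{j>J}(1-z\lambda_j)}{\prod_{m>M}(1-zq^m)}\,.
\]
By \eqref{eq:q} and $J\geq M/2$ we have $|\lambda_{J+i}|\leq q^{M+2i}$. On the
circle $|z|=q^{-M-n-1/2}$, where $n\geq0$, it follows that
\[
 |\Theta(z)|\leq\prod_{i\geq1}\frac{1+q^{2i-n-1/2}}{|1-q^{i-n-1/2}|}
 \leq C\,\frac{q^{-n^2/4}}{q^{-n^2/2}}=Cq^{n^2/4}\,,
\]
with $C$ depending only on $q$. Let $r_mq^{-m}$ be the residue of
$\Theta(z)/z$ at $q^{-m}$. It is real, and integrating over two consecutive
circles gives
\begin{equation}\label{eq:rm}
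 |r_m|\leq Cq^{m+(m-M-1)^2/4}\qquad(m>M)\,.
\end{equation}
Moreover,
\begin{equation}\label{eq:partial}
 \Theta(z)=1-\sum_{m>M}\frac{z\,r_m}{1-zq^m}\,,
\end{equation}
since the difference of the two sides is entire, bounded on the circles, and
zero at the origin. Now put
\[
 u'=\sum_{m>M}\frac{r_m}{\ell(e_m)}\,e_m\,.
\]
By \eqref{eq:ell} and \eqref{eq:rm} the series converges in $X$, and on $\T$
we have
\begin{equation}\label{eq:usmall}
 |u'|\leq C\sum_{m>M}m^5q^m\,,
\end{equation}
again with $C$ depending only on $q$. Writing $u\otimes\ell$ for
$f\mapsto\ell(f)u$, we deduce from \eqref{eq:detP} and \eqref{eq:partial} that
\begin{align*}
 \det(1-z(P+u'\otimes\ell))
 &=\det(1-zP)\,\bigl(1-z\,\ell((1-zP)^{-1}u')\bigr)\\
 &=\det(1-zP)\,\Theta(z)=Z(z)\,.
\end{align*}

\emph{Step 4: choice of $K_0$.}
This step is the pole assignment argument of linear control theory
\cite{Wonham}. The vectors $u\in\cE_M$ with $\ell(P^nu)=0$ for all $n\geq0$
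form an invariant subspace, which by \eqref{eq:ell} contains no eigenvector
and so is trivial. By the rank one formula just used, the characteristic
polynomial of $P+u\otimes\ell$ on $\cE_M$ is therefore an injective affine
function of $u\in\cE_M$. Counting dimensions, we find a real $u''\in\cE_M$
such that $P_0=P+u''\otimes\ell$ has the eigenvalues $q,\ldots,q^M$ on
$\cE_M$. Restoring the parity for a moment, we set $u_*^s=(u')^s-(u'')^s$ and
\[
 K_0=K_Q-2\,\Re\sum_{m\leq M}\psi_0(x)^my^{-m}
 +\sum_s\bigl(K^s_\Delta+p^s(x)(u'')^s(y)\bigr)\,.
\]
This kernel is admissible because $\psi_0$ is a real polynomial vanishing at
$0$, and $D+V[u]$ is the matrix of $P_0+u\otimes\ell$. Thus (b) follows from
Step~3. Furthermore,
\[
 K_*=1+K_Q+2\,\Re\sum_{m>M}\psi_0(x)^my^{-m}
 +\sum_s\bigl(K^s_\Delta+p^s(x)(u')^s(y)\bigr)\,.
\]
Here $1+K_Q\geq\eps$, while the other terms tend to zero uniformly as
$M\to\infty$, the last one by \eqref{eq:usmall}. Fixing $M$ large gives (a).

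\emph{Step 5: proof of (c).}
Let $\tilde e_1,\ldots,\tilde e_M\in\cE_M$ be real eigenvectors of $P_0$ for
$q,\ldots,q^M$. For $m>M$ an eigenvector for $q^m$ is
\[
 \tilde e_m=f_m+(q^m-P_0|_{\cE_M})^{-1}(P_0-\cD)f_m\,.
\]
Since $P_0|_{\cE_M}$ is invertible, $\sqrt m\,\tilde e_m$ converges to a
vector $\tilde e_\infty\in f_\infty+\cE_M$ with $P_0\tilde e_\infty=0$. If
$\ell(\tilde e_m)=0$ for some $m\leq\infty$, then $\tilde e_m$ is an
eigenvector of $P$ which lies in $\cF$ or is a multiple of $e_m$,
contradicting \eqref{eq:ell}. Hence $\sqrt m\,|\ell(\tilde e_m)|$ is bounded
above and away from zero.

The map $Tu=\sum_mu_m\tilde e_m$ changes only the first $M$ coordinates, its
matrix has bounded entries, and its leading $M\times M$ block is invertible.
So it is an automorphism of both $X$ and $\cH$, and it is continuous for
coordinatewise convergence on bounded subsets of $X$. It conjugates $D+V[u]$
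to $D+(T^{-1}u)\otimes(\ell\circ T)$. By Lemma~\ref{lem:det}(c),
\[
 R_m(V[u])=\ell(\tilde e_m)\,(T^{-1}u)_m\,,
\]
which proves (c).
\end{proof}

\section{A family of circle maps}\label{sec:maps}

We fix the data of Proposition~\ref{prop:model} and pass from the kernel $K_*$
to circle maps. For small $\eps_0,\eps_1>0$ let $\Xi$ be the set of
\[
 \xi=(u^+,u^-,\beta,b_0,b_1,\eta)\in X^3\times\mathbb R^2\times
 H^\infty(\D_\rho)
\]
with real components such that $\eta(0)=\eta'(0)=0$ and
\[
 \|u^\pm-u_*^\pm\|_X\leq\eps_0\,,\qquad
 \|\beta\|_X,\ |b_0|,\ |b_1|,\ \|\eta\|_{H^\infty(\D_\rho)}\leq\eps_1\,.
\]
The sequences $u^\pm$ will adjust the spectrum, and the other parameters will
keep the contraction in place. Given $\xi$, put $\psi=\psi_0+\eta\in\cN$. From
here on $\chi$, $F_k$ and $f_k^s$ refer to this $\psi$, whereas $K_*$ and
$V^s[u]$ keep their meaning from the previous section.

Write $K_0(x,y)=\sum_{n\neq0}K_{0,n}(x)y^n$ and
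$g_0(x,y)=\sum_{n<0}K_{0,n}(x)y^n/n$, and define
\begin{align*}
 b(y)&=F[\beta](y)+b_0+b_1y\,,\\
 g(x,y)&=g_0(x,y)+\sum_{s=\pm}p^s(x)F[u^s](y)\,,\\
 G_0(x,y)&=\bigl(y+b(y)-\psi_0(x)\bigr)e^{g(x,y)}\,,\\
 G_1(x,y)&=y\,G_0(1/x,1/y)
  =\bigl(1+yb(1/y)-y\psi_0(1/x)\bigr)e^{g(1/x,1/y)}\,.
\end{align*}
For $N\in\N$ our circle map is the solution $y=\tau_\xi(x)$ of
\begin{equation}\label{eq:G}
 G(x,y):=G_0(x,y)-x^NG_1(x,y)=0\,.
\end{equation}

\begin{lem}\label{lem:map}
If $\eps_0$, $\eps_1$ and $1/N$ are sufficiently small, then for every
$\xi\in\Xi$ the solutions of \eqref{eq:G} in $\T^2$ form the graph of an
analytic expanding circle map $\tau_\xi$ of degree $N$, and
$\tau_\xi(1/x)=1/\tau_\xi(x)$.
\end{lem}

\begin{proof}
On $\T^2$ we have $G_0=ye^a$ and $G_1=e^{\overline a}$, where
\[
 a(x,y)=\log\Bigl(1+\frac{b(y)-\psi_0(x)}{y}\Bigr)+g(x,y)\,.
\]
With $x=e^{i\alpha}$ and $y=e^{i\gamma}$, equation \eqref{eq:G} becomes
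\begin{equation}\label{eq:lift}
 N\alpha=\gamma+2\,\Im a(e^{i\alpha},e^{i\gamma})
\end{equation}
modulo $2\pi$. The derivative of the right side with respect to $\gamma$ is
$1+2\Re(y\,\partial_ya)$. For $\xi=(u_*^+,u_*^-,0,0,0,0)$ this is exactly
$K_*$. By Proposition~\ref{prop:model}(a) and Lemma~\ref{lem:faber}(b), it is
therefore positive and bounded for all $\xi\in\Xi$ if $\eps_0$ and $\eps_1$
are small. So \eqref{eq:lift} has a unique real solution $\gamma(\alpha)$,
which is analytic and odd, and satisfies
$\gamma(\alpha+2\pi)=\gamma(\alpha)+2\pi N$. Finally,
$\gamma'\geq(N-C)/C>1$ for large $N$.
\end{proof}

We fix $\eps_0$, and tacitly take $\eps_1$ and $1/N$ small. Constants will not
depend on $\eps_1$, $N$ or $\xi$.

In order to continue the transfer operator into the disk we locate the zeros
of $G(\cdot,y)$ for $y$ in
\[
 \Omega=\overline\D\setminus\chi(\D_\theta)\,.
\]
On $\Omega$ we have $|y|\geq\theta/3$ by \eqref{eq:chi}, and
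$|b(y)|+|yb(1/y)|\leq C\eps_1$. Choose $r_0\in(0,\theta/3)$ with
$|\psi_0|\leq\theta/9$ on $|x|=r_0$. The functions $g$, $G_0$ and $G_1$ are
holomorphic in $x\neq0$, and uniformly bounded for $r_0\leq|x|\leq1/\rho$ and
$y\in\Omega$. The following can be read off from the definitions.
\begin{itemize}
\item On $|x|=1/\rho$, for $|y|\leq1$, the function $G_1$ is bounded away from
 zero and has winding number $0$.
\item On $|x|=r_0$, for $y\in\Omega$, the function $G_0$ is bounded away from
 zero and has winding number $0$.
\item On $|x|=\rho$, for $y=\chi(w)$ with $\theta\leq|w|\leq2\theta$, the
 function $G_0$ is bounded away from zero and has winding number $1$. Indeed,
 $|y|\leq4\theta/3$, whereas $|\psi_0(x)|\geq4\theta$ by \eqref{eq:theta}.
\end{itemize}
For large $N$ the winding numbers of $G$ on these circles are thus $N$, $0$
and $1$. Hence $G(\cdot,y)$ has exactly $N$ zeros in $r_0<|x|<1/\rho$ for all
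$y\in\Omega$. If $y=\chi(w)$ with $\theta\leq|w|\leq2\theta$, then exactly one
of them lies in $|x|<\rho$, and the sum of $F_k^s$ over the other zeros is
\begin{equation}\label{eq:I}
 I_k^s(w)=\frac1{2\pi i}\left(\int_{|x|=1/\rho}-\int_{|x|=\rho}\right)
 F_k^s(x)\,\frac{\partial_xG}{G}(x,\chi(w))\,dx\,.
\end{equation}
For $m,k\in\N$ let $\widetilde V^s(\xi)_{mk}$ be the coefficient of $w^{-m}$
in the Laurent series of $I_k^s$. These numbers are real. The next lemma shows
that they describe the transfer operator, provided that the innermost zero
lies on the graph of $\psi$. It uses the fact, proved in
Lemma~\ref{lem:error} below, that $\widetilde V^s(\xi)\in\cV$.

\begin{lem}\label{lem:matrix}
Suppose that
\begin{equation}\label{eq:sheet}
 G(\chi(w/q),\chi(w))=0\qquad(\theta\leq|w|\leq2\theta)\,.
\end{equation}
Then the subleading spectrum of $\tau_\xi$ consists of the non-zero
eigenvalues of $(D+\widetilde V^+(\xi))\oplus(D+\widetilde V^-(\xi))$, with
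the same Jordan structure. The same holds for $1/\tau_\xi$ after changing the
sign of the second summand.
\end{lem}

\begin{proof}
Write $\tau=\tau_\xi$. For $y\in\Omega$ let $U(y)$ be the sum of $F_k^s$ over
the $N$ zeros of $G(\cdot,y)$ in $r_0<|x|<1/\rho$. Being given by a contour
integral, $U$ is continuous on $\Omega$ and holomorphic in its interior. For
$y\in\T$ these zeros are the $N$ preimages of $y$, so $U=\tau_*F_k^s$ on $\T$.
By \eqref{eq:chi} we have $r_0<|\chi(w/q)|<\rho$ for
$\theta\leq|w|\leq2\theta$, and so \eqref{eq:sheet} gives
\[
 U(\chi(w))=F_k^s(\chi(w/q))+I_k^s(w)\,.
\]
By Lemma~\ref{lem:faber}(a), the only negative power of $w$ in the first term
is $q^kw^{-k}$. Let $v\in X$ be the $k$-th column of
$D+\widetilde V^s(\xi)$. It follows from \eqref{eq:series} that $U-F[v]$
extends holomorphically to $\D$. Thus $\tau_*F_k^s$ and $\sum_mv_mF_m^s$ have
the same Fourier coefficients of negative index. As both have parity $-s$,
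they differ by a constant, and \eqref{eq:push} yields
\begin{equation}\label{eq:matrix}
 \cP f_k^s=\sum_m\bigl(D+\widetilde V^s(\xi)\bigr)_{mk}f_m^s\,.
\end{equation}

Take the annulus $A$ with closure in $\rho<|x|<1/\rho$, and let $H_0$ be the
closure in $H^\infty(A)$ of the Laurent polynomials of mean zero. The operator
$\cP$ preserves the mean, and it maps functions of mean zero into $H_0$
because their images extend beyond the closure of $A$. So the subleading
spectrum is the non-zero spectrum of $\cP$ on $H_0$. By
Lemma~\ref{lem:faber}(b), the map
\[
 S:\cH\oplus\cH\to H_0\,,\qquad S(v^+,v^-)=\sum_s\sum_mv_m^sf_m^s
\]
is bounded, and its range contains all Laurent polynomials of mean zero. It is
also injective. Indeed, for $v\in\cH$ the series $\sum_mv_mF_m$ converges
locally uniformly outside $\chi(\overline\D_\theta)$ by
Lemma~\ref{lem:faber}(a), and $v_m$ is the coefficient of $w^{-m}$ in its
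composition with $\chi$. If $S(v^+,v^-)=0$, then the series for $v^+$ and
$v^-$ vanish on $\T$, hence identically. The first assertion now follows from
\eqref{eq:matrix} and Lemma~\ref{lem:intertwine}.

Replacing $\tau$ by $1/\tau$ replaces $(\cP f)(y)$ by $(\cP f)(1/y)$, which
multiplies the right side of \eqref{eq:matrix} by $s$. This gives the second
assertion.
\end{proof}

\begin{lem}\label{lem:error}
We have $\widetilde V^s(\xi)\in\cV$, and
\[
 \sup_{\xi\in\Xi}\|\widetilde V^s(\xi)-V^s[u^s]\|_\cV\to0
 \quad\text{as }(\eps_1,1/N)\to(0,0)\,.
\]
\end{lem}

\begin{proof}
Let $\cW$ be the Wiener algebra of the circle $|w|=\theta$, with norm
$\|\sum_na_nw^n\|_\cW=\sum_{n\in\mathbb Z}|a_n|\theta^n$. Functions which are
holomorphic and bounded on $\theta/2<|w|<2\theta$ belong to $\cW$, with norm
at most $C$ times their supremum. Together with \eqref{eq:series} this shows
that, after substituting $y=\chi(w)$, the functions $e^{\pm g}$, $G_0$, $G_1$
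and their $x$-derivatives are bounded in $\cW$, uniformly on the two contours
in \eqref{eq:I}, and that $\|b\|_\cW\leq C\eps_1$.

On $|x|=1/\rho$ the function $1/G_1$ is holomorphic and bounded for
$|w|<2\theta$, and on $|x|=\rho$ the same is true of $1/(y-\psi_0(x))$. By a
Neumann series, $1/G_0$ is bounded in $\cW$ on $|x|=\rho$. Hence, with errors
measured in $\cW$,
\[
 \frac{\partial_xG}{G}=
 \begin{cases}
  \dfrac Nx+\dfrac{\partial_xG_1}{G_1}+O(N\rho^N)
   &\text{if }|x|=1/\rho\,,\\[3mm]
  \partial_xg-\dfrac{\psi_0'(x)}{y-\psi_0(x)}+O(\eps_1+N\rho^N)
   &\text{if }|x|=\rho\,.
 \end{cases}
\]
All explicit terms other than $\partial_xg$ are holomorphic for $|w|<2\theta$
and do not contribute to $\widetilde V^s(\xi)$.

For functions $U_k(x)$ and $\Phi(x,w)=\sum_n\Phi_n(x)w^n$ on either contour,
the matrix with entries $\int U_k(x)\Phi_{-m}(x)\,dx$ has $\cV$-norm at most
\begin{equation}\label{eq:bilinear}
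 C\,\sup_{k,x}\sqrt k\,|U_k(x)|\;\sup_x\|\Phi(x,\cdot)\|_\cW\,.
\end{equation}
By Lemma~\ref{lem:faber}(b), the error terms thus contribute
$O(\eps_1+N\rho^N)$ in $\cV$. What remains is the matrix whose $(m,k)$ entry
is the coefficient of $w^{-m}$ in
\begin{equation}\label{eq:mainterm}
 -\frac1{2\pi i}\int_{|x|=\rho}F_k^s(x)\,\partial_xg(x,\chi(w))\,dx
 =\int f_k^s(x)\,g(x,\chi(w))\,d\nu(x)\,.
\end{equation}
If $\psi=\psi_0$, the definitions of $g$ and of $V^s[u]$ in \eqref{eq:Vu} show
that this equals $\sum_mV^s[u^s]_{mk}F_m(\chi(w))$, so the matrix is
$V^s[u^s]$. For general $\psi$, equation \eqref{eq:series} allows us to
replace $g(x,\chi(w))$ in \eqref{eq:mainterm} by
\[
 g_0(x,\chi(w))+\sum_{s'=\pm}p^{s'}(x)\sum_mu_m^{s'}w^{-m}\,.
\]
Only the first term depends on $\psi$. It is a Laurent polynomial in $x$ whose
coefficients are polynomials in $1/\chi(w)$, and these converge in $\cW$ as
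$\psi\to\psi_0$. By \eqref{eq:bilinear} and Lemma~\ref{lem:faber}(b), the
matrix therefore tends to $V^s[u^s]$ in $\cV$ as $\eps_1\to0$, uniformly in
$\xi$.
\end{proof}

It remains to choose $\xi$ so that \eqref{eq:sheet} holds and both
determinants are correct.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Lemma~\ref{lem:nec}. For sufficiency we define a map
$\xi\mapsto\hat\xi=(\hat u^+,\hat u^-,\hat\beta,\hat b_0,\hat b_1,\hat\eta)$
on $\Xi$. First put
\begin{equation}\label{eq:uhat}
 \hat u^s=u_*^s-(\cM^s)^{-1}\bigl(R(\widetilde V^s(\xi))-R(V^s[u^s])\bigr)\,.
\end{equation}
By Lemma~\ref{lem:error}, Lemma~\ref{lem:det}(a) and
Proposition~\ref{prop:model}(c), we can fix $\eps_1$ so that
$\|\hat u^s-u_*^s\|_X\leq\eps_0$ for all $\xi\in\Xi$ and all large $N$.

Next, by \eqref{eq:theta} and Rouch\'e's theorem, for $|w|<\theta$ the only
solution of $\psi(x)=\chi(w)$ in $\D_\rho$ is $x=\chi(w/q)$. So $\psi$ maps
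$\D_\rho\setminus\chi(\D_{\theta/q})$ into $\Omega$, and on the former set the
function
\[
 E(x)=x^N\,G_1(x,\psi(x))\,e^{-g(x,\psi(x))}
\]
is defined and bounded by $C\rho^N$. We also have
$\|E(\chi(w/q))\|_\cW\leq C\rho^N$. Indeed, with $x=\chi(w/q)$ and
$y=\chi(w)$, the factor $x^NG_1(x,y)$ is holomorphic and $O(\rho^N)$ on
$\theta/2<|w|<2\theta$, while $g(x,y)$ is bounded in $\cW$ by
\eqref{eq:series}. Let $\hat\beta_m$ be the coefficient of $w^{-m}$ in
$E(\chi(w/q))$, so that $\|\hat\beta\|_X\leq C\rho^N$. By \eqref{eq:series},
the function $E-F[\hat\beta]\circ\psi$ extends holomorphically to $\D_\rho$,
where it is bounded by $C\rho^N$ by the maximum principle. There is thus a
unique decomposition
\begin{equation}\label{eq:decomp}
 E=F[\hat\beta]\circ\psi+\hat b_0+\hat b_1\psi+\hat\eta
\end{equation}
with $\hat\eta\in H^\infty(\D_\rho)$ vanishing to second order at $0$, and
$\hat b_0$, $\hat b_1$, $\hat\eta$ are $O(\rho^N)$. All components of
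$\hat\xi$ are real. Hence there is $N_0$ such that $\xi\mapsto\hat\xi$ maps
$\Xi$ into itself for every $N\geq N_0$. Fix such an $N$.

Give $\Xi$ the topology of convergence of each coordinate and of each Taylor
coefficient of $\eta$. By Fatou's lemma and Montel's theorem it is a compact
convex subset of a countable product of real lines. We claim that
$\xi\mapsto\hat\xi$ is continuous. Along a convergent sequence in $\Xi$, the
maps $\psi$ converge locally uniformly on $\D_\rho$. Their iterates take
values in $\overline\D_c$, so $h$, $c_\psi$, $\chi$ and each $F_k$ converge as
well. For $\theta<t<1/2$, Lemma~\ref{lem:faber}(a) bounds the $k$-th terms of
$F[\beta]$ and $F[u^\pm]$ by $C(\theta/t)^k$ outside $\chi(\D_t)$. These
series therefore converge locally uniformly outside the limiting set
$\chi(\overline\D_\theta)$. Computing Laurent coefficients on $|w|=3\theta/2$,
we see that each $\hat\beta_m$ and each entry of $\widetilde V^s(\xi)$
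converges. It follows that $E-F[\hat\beta]\circ\psi$ converges uniformly on
$|x|=c$, so $\hat b_0$, $\hat b_1$ and the Taylor coefficients of $\hat\eta$
converge. Finally, $\hat u^s$ converges coordinatewise by
Lemma~\ref{lem:det}(a) and Proposition~\ref{prop:model}(c). This proves the
claim.

By the Schauder--Tychonoff theorem there is $\xi\in\Xi$ with $\hat\xi=\xi$.
For this $\xi$, equation \eqref{eq:decomp} reads $E=b\circ\psi+\eta$, so that
\[
 G(x,\psi(x))\,e^{-g(x,\psi(x))}=\psi(x)+b(\psi(x))-\psi_0(x)-E(x)=0\,.
\]
Thus \eqref{eq:sheet} holds. Applying $\cM^s$ to \eqref{eq:uhat} gives
$R(\widetilde V^s(\xi))=R(V^s[u_*^s])$. By Lemma~\ref{lem:det}(b) and
Proposition~\ref{prop:model}(b) we conclude that
\[
 \det(1-z(D+\widetilde V^+(\xi)))=\prod_j(1-z\lambda_j)\,,\qquad
 \det(1-z(D+\widetilde V^-(\xi)))=1\,.
\]
By Lemmas~\ref{lem:map} and~\ref{lem:matrix}, the analytic expanding maps
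$\tau_\xi$ and $1/\tau_\xi$, of degrees $N$ and $-N$, both have subleading
spectrum $\Lambda$.
\end{proof}

\section{Examples and the role of the degree}\label{sec:conseq}

We first derive the examples announced in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In (a) and (b) conditions (i)--(iv) are immediate. For (c), choose $n_0$ with
$\sum_j|\lambda_j|^n<1$ for $n\geq n_0$, and insert $L$ copies of $\mu$, where
$L\mu^{n_0}>\sum_j|\lambda_j|$. Then (iv) holds for all $n$.

For (d), apply the construction to the list consisting of $n$ copies of $\mu$.
The eigenspace of $D+V^+[u_*^+]$ for $\mu$ is one-dimensional. Otherwise it
would contain a non-zero vector annihilated by $\ell$. This would be an
eigenvector of $P_0$ in $\cH$, hence a multiple of some $\tilde e_m$, which
Step~5 in the proof of Proposition~\ref{prop:model} excludes. The dimension of
the kernel of a Fredholm operator is upper semicontinuous, and by
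Lemma~\ref{lem:error} the matrix $\widetilde V^+(\xi)$ is as close to
$V^+[u_*^+]$ as we please if $\eps_0$, $\eps_1$ and $1/N$ are small. So $\mu$
has geometric multiplicity one for $D+\widetilde V^+(\xi)$, and
Lemma~\ref{lem:matrix} completes the proof.
\end{proof}

Finally we show that no single degree suffices for all spectra. The following
inequality plays the part of those found by Loewy and London \cite{LL} and
Johnson \cite{Johnson} for the size of a nonnegative matrix.

\begin{prop}\label{prop:degree}
For an analytic expanding circle map of degree $d$, the traces
\eqref{eq:trace} satisfy $|d-1|\geq t_1^2/t_2-2t_1$.
\end{prop}

\begin{proof}
The map has $|d-1|$ fixed points $x_i$. With $a_i=|\tau'(x_i)-1|^{-1}$ we have
$t_1=\sum_ia_i$ and
\[
 t_2\geq\sum_i\frac1{|\tau'(x_i)^2-1|}\geq\sum_i\frac{a_i^2}{1+2a_i}
 \geq\frac{t_1^2}{|d-1|+2t_1}\,,
\]
where the last step is the Cauchy--Schwarz inequality.
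\end{proof}

For example, by Theorem~\ref{thm:main} the pair $(i\mu,-i\mu)$ with $\mu>0$ is
a subleading spectrum precisely when $2\mu^2<1$. Any map realising it has
$|d-1|\geq(1-2\mu^2)^{-1}-2$, which is unbounded as $2\mu^2\to1$. Thus in any
fixed degree there are further constraints. We have not determined them. That
problem is the analogue for circle maps of the inverse eigenvalue problem for
nonnegative matrices of a given size.

\end{document}
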